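\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dimb}{dim_B}
\DeclareMathOperator{\dimh}{dim_H}

\begin{document}

\title[Visible parts of fractal percolation: a short proof]
{A short proof that all visible parts of fractal percolation from lines have
finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arhosalo, J\"arvenp\"a\"a, J\"arvenp\"a\"a, Rams and Shmerkin showed that if
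planar fractal percolation has dimension greater than 1, then almost surely on
non-extinction its visible parts are 1-dimensional from all lines and have
positive and finite length from almost all lines. We give one short,
self-contained proof of both statements. It yields a sharp covering bound and
shows that the length is positive and finite for all lines simultaneously,
which answers a question of those authors.
\end{abstract}

\maketitle

\section{Introduction, notation and results}

\subsection{Visible parts}

Suppose that a line emits light in the two directions perpendicular to it. The
points of an opaque set that receive light form its visible part.

\begin{definition}\label{def:visible}
Given a compact set $E\subset\R^2$ and a line $\ell$, write $\Pi_\ell$ for the
orthogonal projection onto $\ell$. The \textbf{visible part} of $E$ from $\ell$
is
\[
V_\ell(E)=\{x\in E : [x,\Pi_\ell(x)]\cap E=\{x\}\}.
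\]
\end{definition}

It is customary to require $\ell\cap E=\emptyset$, but we shall not need this.
On each line that is perpendicular to $\ell$ and meets $E$, a point of $E$
nearest to $\ell$ is visible. Therefore
\begin{equation}\label{eq:proj}
\Pi_\ell(V_\ell(E))=\Pi_\ell(E).
\end{equation}

If the Hausdorff dimension $\dimh E$ exceeds 1, then almost all visible parts of
$E$ have dimension at least 1, see \cite{JJMO}. It was long expected that
equality holds, see \cite[Problem 11]{M}. This is true for quasi-circles
\cite{JJMO} and for some self-similar sets \cite{FF}, but Orponen \cite{O} has
recently found a compact set whose visible parts have dimension at least
$\frac32$ in every direction. By work of Orponen and Rutar \cite{OR}, $\frac32$
is an upper bound in almost every direction for every compact planar set.

For fractal percolation the expected equality was proved, for all lines at once,
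by Arhosalo, E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, Rams and Shmerkin
\cite{AJJRS}. Our purpose is to simplify their proof. Kuure, Myllyoja and
Py\"or\"al\"a \cite{KMP} have extended the dimension result to an affine model;
we have not been able to consult their proofs.

\subsection{Fractal percolation}

Let $Q_0=[0,1]^2$, and let $\QQ_n$ be the family of its closed dyadic subsquares
of side $2^{-n}$. Fix $0<p<1$, and mark each square of $\bigcup_{n\ge1}\QQ_n$
independently with probability $p$. A square is \textbf{chosen} if it and all
its ancestors other than $Q_0$ are marked. With $\CC_n$ denoting the chosen
squares in $\QQ_n$, fractal percolation is the random compact set
\[
E=\bigcap_{n\ge1}\ \bigcup_{Q\in\CC_n}Q .
\]
The event $E\ne\emptyset$ is called non-extinction. On it, $\dimh E$ is almost
surely $\log(4p)/\log2$, which exceeds 1 exactly when $p>\frac12$.

\subsection{Statement of results}

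Let $N_k(A)$ count the dyadic squares of side $2^{-k}$ that meet $A$. We write
$\dimb$ for box dimension and $\HH^1$ for 1-dimensional Hausdorff measure. For a
positive integer $r$, let $\mathcal A_r$ consist of the lines that are parallel
to a coordinate axis or make an angle of at least $1/r$ with both axes. Every
line belongs to some $\mathcal A_r$.

\begin{theorem}\label{thm:main}
Let $p>\frac12$. Almost surely on non-extinction, every line $\ell$ satisfies
\[
0<\HH^1(V_\ell(E))<\infty
\qquad\text{and}\qquad
\dimh V_\ell(E)=\dimb V_\ell(E)=1 .
\]
Moreover, there is a constant $C=C(p)$ such that, almost surely, for each $r$
there is $K=K(E,r)$ with
\begin{equation}\label{eq:cover}
N_k(V_\ell(E))\le Cr2^k
\qquad\text{for all }k\ge K\text{ and all }\ell\in\mathcal A_r .
\end{equation}
\end{theorem}

This contains both main theorems of \cite{AJJRS}, whose arXiv numbering we use.
Theorem 1.3 there gives the dimensions and the eventual bound
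$N_k(V_\ell(E))\le a_k2^k$ whenever $a_k/k\to\infty$. By \eqref{eq:cover},
$a_k\to\infty$ is enough, and the threshold for $k$ is uniform over closed sets
of non-axial directions, as in their Remark 1.4. Their Theorem 1.5 and Corollary
1.6 give positive and finite length for a fixed line and for almost all lines.
They ask whether the exceptional event depends on the line, and
Theorem~\ref{thm:main} shows that one null event serves for all lines. We do not
consider visible parts from points.

We borrow the following from \cite{AJJRS}: squares are sorted into thin strips
along the lines of sight, some squares are \emph{blocks} which stop the light,
and two \emph{corners} of each square need special care. The existence of blocks
is essentially a theorem of Rams and Simon \cite{RS}, going back to Falconer and
Grimmett \cite{FG} for the axial directions. We prove it in
Lemma~\ref{lem:block}, by the method of \cite{RS} and \cite[Lemma 4.4]{AJJRS},
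arranged so that no direction is exceptional.

Two steps are new. First, the central lemma of \cite{AJJRS}, their Lemma 2.3,
controls the conditional probability that the next chosen square of a strip is a
corner. We make no estimate on the distribution of corners. A square has only
two corners among its sixteen grandchildren, and this gives the deterministic
inequality
\[
v_{n+2}\le 2v_n+O(r2^n)
\]
for the number $v_n$ of visible squares of level $n$, once the squares not lying
behind a block have been counted. Since $2<2^2$, the corners are harmless.
Second, the count of those squares is now bounded by a sum of independent
geometric variables, one for each strip. We estimate the sum instead of its
terms. The failure probability is doubly exponentially small, so a single union
bound handles all lines, and no factor $n$ is lost.

\subsection{Notation and organization}

From now on $p\in(\frac12,1)$ is fixed, and the constants in $O(\cdot)$ depend on
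$p$ alone. Let $\FF_n$ be the $\sigma$-algebra generated by the marks of levels
at most $n$. For $Q\in\QQ_n$, let $E_Q\subset Q$ be the limit set of the
construction started from $Q$, which uses only the marks of proper subsquares of
$Q$. The sets $E_Q$, $Q\in\QQ_n$, are scaled copies of $E$ in distribution,
independent of each other and of $\FF_n$. If $Q$ is chosen, then $E_Q\subset E$.

Besides the Borel--Cantelli lemma, we use two standard results.
\begin{itemize}
\item Hoeffding's inequality \cite{H}: if $S$ is a sum of $N$ independent
variables with values in $[0,B]$, then
$\PP(S\le\EE S-u)\le\exp(-2u^2/(NB^2))$ for $u>0$.
\item L\'evy's zero--one law \cite[Theorem 14.2]{W}: for any event
$G\in\sigma(\bigcup_n\FF_n)$, almost surely $\PP(G\mid\FF_n)\to\mathbf 1_G$.
\end{itemize}

Section~\ref{sec:lemmas} treats lines of sight with slope in $[0,1]$.
Section~\ref{sec:lines} deduces the theorem by symmetry.

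\section{Technical lemmas}\label{sec:lemmas}

Both of our union bounds over lines rest on the following familiar count.

\begin{lemma}\label{lem:signs}
If $f_1,\dots,f_N$ are affine functions on $\R^2$, then the vector of their
signs, an element of $\{-,0,+\}^N$, takes at most $2N^2+1$ values.
\end{lemma}

\begin{proof}
The zero sets of the non-constant $f_i$ are at most $N$ lines. They divide the
plane into at most $\binom N2$ vertices, $N^2$ edges and $1+N+\binom N2$ faces,
and the signs are constant on each of these.
\end{proof}

We say that a line $L$ \textbf{crosses} a square $Q$ if its slope lies in
$[0,1]$ and the projection of $L\cap Q$ to the horizontal axis has length at
least $\frac18$ of the side of $Q$. For $s\in[0,1]$, the line $x_2=sx_1+b$
crosses $Q_0$ if and only if
\begin{equation}\label{eq:cross}
-\tfrac78s\le b\le1-\tfrac18s .
\end{equation}
This is clear for $s=0$. For $s>0$, the line has height in $[0,1]$ over the
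interval $[-b/s,(1-b)/s]$, which has length at least 1. This interval overlaps
$[0,1]$ in length at least $\frac18$ exactly when it starts no later than
$\frac78$ and ends no earlier than $\frac18$.

In particular, $0\le\frac s2+b\le1$ implies \eqref{eq:cross}. So a line of slope
in $[0,1]$ that meets the vertical midline of a square crosses that square.

A square $Q$, chosen or not, is a \textbf{block} if $E_Q$ meets every line that
crosses $Q$. By compactness, this is a countable intersection of events that
each depend on finitely many marks. Its probability $q$ is the same for all $Q$.

\begin{lemma}\label{lem:block}
We have $q>0$.
\end{lemma}

\begin{proof}
Since $2p>1$, we can fix $m$ with $2^{m-3}p^m\ge4$. Suppose that $L$ crosses
$Q$, and divide $Q$ into $4^m$ equal subsquares, arranged in $2^m$ columns. The
projection of $L\cap Q$ contains the midpoints of at least $2^{m-3}$ columns,
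and in each of these columns $L$ meets the vertical midline of a subsquare. Thus
\begin{equation}\label{eq:children}
L\text{ crosses at least }2^{m-3}\text{ of the }4^m\text{ subsquares of }Q .
\end{equation}

Let $Z_k(L)$ be the number of squares of $\CC_{km}$ crossed by $L$. Let
$B_k\in\FF_{km}$ be the event that $Z_k(L)\ge2^k$ for every line $L$ crossing
$Q_0$. If $B_k$ holds for all large $k$, then $Q_0$ is a block, by compactness.

Condition on $\FF_{km}$, assume $B_k$, and fix a line $L$ crossing $Q_0$. Select
$2^k$ squares of $\CC_{km}$ crossed by $L$. Their contributions to $Z_{k+1}(L)$
are independent and lie in $[0,4^m]$. By \eqref{eq:children} and the choice of
$m$, each has mean at least 4. Hoeffding's inequality gives
\[
\PP\bigl(Z_{k+1}(L)<2^{k+1}\mid\FF_{km}\bigr)\le\exp(-2^{k+3}/16^m).
\]
The variable $Z_{k+1}(L)$ depends on $L$ only through the family of squares of
$\QQ_{(k+1)m}$ that $L$ crosses. By \eqref{eq:cross}, crossing a given square is
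decided by the signs of two affine functions of $(s,b)$. By
Lemma~\ref{lem:signs}, at most $9\cdot16^{(k+1)m}$ families occur. Hence, on
$B_k$,
\[
\PP(B_{k+1}\text{ fails}\mid\FF_{km})
\le\delta_k:=9\cdot16^{(k+1)m}\exp(-2^{k+3}/16^m).
\]

Take $k_0\ge1$ with $\sum_{k\ge k_0}\delta_k\le\frac12$, and let $F$ be the
event that all squares of $\QQ_{k_0m}$ are chosen. Iterating
\eqref{eq:children} shows that $F\subset B_{k_0}$. Given $F$, all the events
$B_k$ with $k\ge k_0$ therefore hold with probability at least $\frac12$. So
$q\ge\frac12\PP(F)>0$.
\end{proof}

Fix a positive integer $r$ for the rest of this section. For $s\in[0,1]$ and
$t\in\R$, put
\[
\ell_{s,t}=\{x:x_1+sx_2=t\},\qquad
H_{s,t}=\{x:x_1+sx_2>t\},\qquad
\pi_s(x)=x_2-sx_1 .
\]
The lines of sight from $\ell_{s,t}$ have slope $s$ and are the level sets of
$\pi_s$. Let $w(Q)$ be the lower left vertex of $Q$. Note that
$Q\subset H_{s,t}$ if and only if $w(Q)\in H_{s,t}$.

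Given $n$, $s$ and $t$, we partition the squares of $\QQ_n$ contained in
$H_{s,t}$ into the \textbf{strips}
\[
\Lambda_j=\{Q\in\QQ_n: Q\subset H_{s,t}\text{ and }
j\le8r2^n\pi_s(w(Q))<j+1\},\qquad j\in\mathbb Z .
\]
As $|\pi_s(w(Q))|<1$, only the $J=16r2^n$ indices $-J/2\le j<J/2$ are needed.
The strips are not random, and each has at most one square in any column.

A chosen square $Q'\in\Lambda_j$ is \textbf{shielded} if $\Lambda_j$ contains a
chosen block lying at least two columns to the left of $Q'$. The other chosen
squares of $\Lambda_j$ are \textbf{exposed}. Let $U_n(s,t)$ be the total number
of exposed squares in all strips.

\begin{lemma}\label{lem:exposed}
There is $C_1=C_1(p)$ such that, almost surely, for all large $n$,
\[
U_n(s,t)\le C_1r2^n\qquad\text{for all }s\in[0,1]\text{ and }t\in\R .
\]
\end{lemma}

\begin{proof}
Let $T$ be a geometric variable with $\PP(T>i)=(1-q)^i$ for $i\ge0$. Since
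$q>0$, there is $\lambda=\lambda(p)>0$ with $\EE e^{\lambda(T+1)}\le e$.

Fix $n,s,t$ and condition on $\FF_n$. Read the chosen squares of $\Lambda_j$
from left to right, stopping at the first block or when none are left. Let $T_j$
be the number of squares read. Then $\Lambda_j$ has at most $T_j+1$ exposed
squares. Distinct squares are blocks independently with probability $q$, and the
strips are disjoint. So the $T_j$ are conditionally independent, and each is
stochastically dominated by $T$. It follows that $\EE e^{\lambda U_n(s,t)}\le
e^J$, and by Markov's inequality
\[
\PP\bigl(U_n(s,t)>2J/\lambda\bigr)\le e^{-J}.
\]

The variable $U_n(s,t)$ depends on $(s,t)$ only through the system of strips
$(\Lambda_j)_j$. This system is determined by the signs of the $(J+2)4^n$ affine
functions of $(s,t)$ given by
\[
w_1+sw_2-t\qquad\text{and}\qquad 8r2^n(w_2-sw_1)-j,
\]
where $w=w(Q)$, $Q\in\QQ_n$ and $|j|\le J/2$. By Lemma~\ref{lem:signs}, there
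are $O(r^264^n)$ systems. Since $\sum_n64^n\exp(-16r2^n)<\infty$, the
Borel--Cantelli lemma gives the claim with $C_1=32/\lambda$.
\end{proof}

The \textbf{grandchildren} of $Q\in\QQ_n$ are its sixteen subsquares in
$\QQ_{n+2}$. The upper left one and the lower right one are its
\textbf{corners}.

\begin{lemma}\label{lem:corners}
Let $s\in\{0\}\cup[1/r,1]$ and $t\in\R$. If $Q'\in\CC_n$ is shielded, then no
grandchild of $Q'$ other than its two corners meets $V_{\ell_{s,t}}(E)$.
\end{lemma}

\begin{proof}
Let $Q$ be a chosen block that shields $Q'$, and put
\[
\delta=2^n\bigl(\pi_s(w(Q'))-\pi_s(w(Q))\bigr).
\]
The two squares are in the same strip, so $|\delta|<1/(8r)$. If $s=0$, then
$\delta$ is an integer and hence zero. In either case $|\delta|\le s/8$.

Let $x=w(Q')+2^{-n}y$ be a point of a grandchild of $Q'$ that is not a corner.
Then $y\in Q_0$ satisfies $y_1+(1-y_2)\ge\frac14$ and $(1-y_1)+y_2\ge\frac14$.
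Since $s\le1$, this gives
\[
1-\pi_s(y)=sy_1+(1-y_2)\ge\tfrac s4,\qquad
s+\pi_s(y)=s(1-y_1)+y_2\ge\tfrac s4 .
\]
Hence $b=\pi_s(y)+\delta$ satisfies \eqref{eq:cross}.

Let $L$ be the line of slope $s$ through $x$. The map $z\mapsto2^n(z-w(Q))$
takes $Q$ to $Q_0$ and $L$ to the line of slope $s$ and intercept $b$. So $L$
crosses $Q$, and therefore contains a point $x'\in E_Q\subset E$. This point
lies in $H_{s,t}$ and strictly to the left of $x$. It is thus strictly between
$\Pi_{\ell_{s,t}}(x)$ and $x$, and $x$ is not visible.
\end{proof}

\section{Visible parts from lines}\label{sec:lines}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The eight symmetries of $Q_0$ preserve the dyadic grid and the distribution of
$E$. For each closed half-plane bounded by a line of $\mathcal A_r$, one of them
maps it to $\overline{H_{s,t}}$ for some $s\in\{0\}\cup[1/r,1]$ and $t\in\R$. A
visible part is the union of its intersections with two such half-planes. To
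prove \eqref{eq:cover}, it is therefore enough to bound the covering numbers of
\[
W=V_{\ell_{s,t}}(E)\cap\overline{H_{s,t}}
\]
uniformly in these $s$ and $t$. As $r$ takes countably many values, we may fix
it. Fix also a realisation for which the bound in Lemma~\ref{lem:exposed} holds
for all $n\ge K_1$.

Let $v_n$ be the number of squares of $\CC_n$ that meet $W$. Each of them is
shielded, is exposed, or meets $\ell_{s,t}$. The line $\ell_{s,t}$ meets at most
three squares in each row, so at most $3\cdot2^n$ squares of $\QQ_n$. A square
counted by $v_{n+2}$ is a grandchild of a square counted by $v_n$. By
Lemma~\ref{lem:corners}, a shielded square has at most two such grandchildren,
and any other square has at most sixteen. Thus, for $n\ge K_1$,
\begin{equation}\label{eq:recursion}
v_{n+2}\le2v_n+16\bigl(U_n(s,t)+3\cdot2^n\bigr)\le2v_n+C_2r2^n,
\end{equation}
where $C_2=16C_1+48$.

In terms of $u_n=2^{-n}v_n-\frac12C_2r$, inequality \eqref{eq:recursion} reads
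$u_{n+2}\le\frac12u_n$. Since $v_n\le4^n$, both $u_{K_1}$ and $u_{K_1+1}$ are at
most $2^{K_1+1}$. So there is $K$, depending on $K_1$ but not on $s$ or $t$, such
that $v_n\le C_2r2^n$ for all $n\ge K$. The squares counted by $v_n$ cover $W$,
whence $N_n(W)\le9v_n$. This proves \eqref{eq:cover} with $C=18C_2$. In
particular, for every line $\ell$, the set $V_\ell(E)$ has upper box dimension
at most 1, and
\[
\HH^1(V_\ell(E))\le\liminf_{k\to\infty}\sqrt2\cdot2^{-k}N_k(V_\ell(E))<\infty .
\]

For the lower bound, let $G$ be the event that some chosen square is a block. On
non-extinction every $\CC_n$ is non-empty, so $\PP(G\mid\FF_n)\ge q$ for all
$n$. By L\'evy's zero--one law, $G$ holds almost surely on non-extinction. On
$G$, there is a square such that every line of slope in $[0,1]$ through its
vertical midline meets $E$. So the projection of $E$ onto each $\ell_{s,t}$ with
$s\in[0,1]$ contains a non-degenerate interval. By symmetry, almost surely on
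non-extinction this is true of $\Pi_\ell(E)$ for every line $\ell$. Projections
do not increase $\HH^1$, so \eqref{eq:proj} gives $\HH^1(V_\ell(E))>0$. Hence
$\dimh V_\ell(E)\ge1$. As Hausdorff dimension is at most lower box dimension,
the box dimension exists and both dimensions equal 1.
\end{proof}

\begin{remark}
As in \cite[Remark 1.2]{AJJRS}, one may divide each square into $M^2$ parts,
$M\ge2$, and assume $p>1/M$. Replace $\frac18$ by $\kappa=1/(2M^2)$ in the
definition of crossing, and $8r2^n$ by $rM^n/\kappa$ in the definition of the
strips. The count in \eqref{eq:children} becomes $\lfloor\kappa M^m\rfloor$, and
the corners are two of the $M^4$ grandchildren. The recursion is then
$v_{n+2}\le2v_n+O(rM^n)$, with a constant depending on $M$ and $p$, and it gives
$v_n=O(rM^n)$ for large $n$ because $2<M^2$.
\end{remark}

\begin{thebibliography}{AJJRS}

\bibitem[AJJRS]{AJJRS}
I. Arhosalo, E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, M. Rams and P. Shmerkin,
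\emph{Visible parts of fractal percolation}, Proc. Edinb. Math. Soc. (2)
\textbf{55} (2012), 311--331; arXiv:0911.3931.

\bibitem[FF]{FF}
K. J. Falconer and J. M. Fraser, \emph{The visible part of plane self-similar
sets}, Proc. Amer. Math. Soc. \textbf{141} (2013), 269--278.

\bibitem[FG]{FG}
K. J. Falconer and G. R. Grimmett, \emph{On the geometry of random Cantor sets
and fractal percolation}, J. Theoret. Probab. \textbf{5} (1992), 465--485.

\bibitem[H]{H}
W. Hoeffding, \emph{Probability inequalities for sums of bounded random
variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem[JJMO]{JJMO}
E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, P. MacManus and T. C. O'Neil,
\emph{Visible parts and dimensions}, Nonlinearity \textbf{16} (2003), 803--818.

\bibitem[KMP]{KMP}
E. Kuure, M. Myllyoja and A. Py\"or\"al\"a, \emph{Visible parts and projections
of the affine fractal percolation}, preprint (2026), arXiv:2610.21768.

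\bibitem[M]{M}
P. Mattila, \emph{Hausdorff dimension, projections, and the Fourier transform},
Publ. Mat. \textbf{48} (2004), 3--48.

\bibitem[O]{O}
T. Orponen, \emph{Planar sets with large visible parts}, preprint (2026),
arXiv:2606.29839.

\bibitem[OR]{OR}
T. Orponen and A. Rutar, preprint (2026), arXiv:2606.06965; the result is quoted
here from the introduction of \cite{O}.

\bibitem[RS]{RS}
M. Rams and K. Simon, \emph{Projections of fractal percolations}, Ergodic Theory
Dynam. Systems \textbf{35} (2015), 530--545.

\bibitem[W]{W}
D. Williams, \emph{Probability with Martingales}, Cambridge University Press,
1991.

\end{thebibliography}

\end{document}
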